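\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator*{\Min}{minimize}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Round Complexity of Decentralized Convex Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a network of $n$ agents, each holding $m$ independent samples of a convex Lipschitz loss. This paper asks how many rounds of communication between neighbors are needed before every agent is as accurate, up to a constant, as a fusion center that holds all $nm$ samples.

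The starting point is the observation of Yuan, Ling and Yin that decentralized gradient descent is gradient descent on a Lyapunov function. With independent samples, the bias of this function is a generalization error, governed by the commute time $T$ of the mixing matrix. As a result, $O(\sqrt T\log(nm))$ rounds suffice for nonsmooth losses in any dimension. This gives $\tilde O(\sqrt{nD})$ rounds on every network of diameter $D$, and $\tilde O(\sqrt n)$ rounds on the square grid. The first bound is optimal for the worst network and the second for the grid, up to logarithms.

We then determine the answer for every connected network, up to subpolynomial factors. For nonsmooth losses it is $\chi\sqrt n$, where $\chi=\min_v\max_q r_v(q)/\sqrt q$ and $r_v(q)$ is the radius of the smallest ball around agent $v$ that contains $q$ agents. For smooth losses with statistical condition number $\kappa$ it is $D+\chi\sqrt{\kappa/m}$. The lower bound holds in high dimension for all randomized black-box algorithms, with messages of unlimited length.
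\end{abstract}

\section{Introduction}
Suppose that $n\ge2$ agents occupy the vertices of a connected graph of diameter $D$ and wish to solve the learning problem
\begin{equation}\label{prob}
\Min_{x\in\cX}\quad F(x)=\EE_z f(x;z),\qquad \cX=\{x\in\RR^d:\|x\|\le B\}.
\end{equation}
The distribution of $z$ is unknown. Each agent holds $m$ samples from it, and all $N=nm$ samples are independent. Write $x^*$ for a solution and $F^*=F(x^*)$. If the losses are convex and $L$-Lipschitz, then a fusion center with access to all the samples attains an excess risk of order
\[
\varepsilon:=LB/\sqrt N,
\]
and no method does better in the worst case.

Without a fusion center, the samples stay in place and the agents exchange messages with their neighbors in synchronous rounds. The basic method is decentralized gradient descent \cite{NO}. Agent $i$ averages the copies $x_{(j)}$ of its neighbors with weights $w_{ij}$, and takes a step of size $\alpha$ along the negative gradient of its empirical risk $f_i$. Yuan, Ling and Yin \cite{YLY} observed that, for symmetric $W=[w_{ij}]$, this is exact gradient descent on the Lyapunov function
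\begin{equation}\label{yly}
\frac12\sum_{i,j}(I-W)_{ij}\langle x_{(i)},x_{(j)}\rangle+\alpha\sum_i f_i(x_{(i)}).
\end{equation}
The analysis therefore splits into the speed of minimizing \eqref{yly} and the quality of its minimizer. A large stepsize helps the first and hurts the second.

This paper applies that idea to three questions. (i) How large can the stepsize be when the $f_i$ come from one distribution? (ii) How many rounds does any algorithm need to reach excess risk $O(\varepsilon)$? (iii) Which property of the network determines that number?

\subsection{Background}
Shamir and Srebro \cite{SS} posed the problem of matching the centralized statistical error with as little communication as possible. Arjevani and Shamir \cite{AS} proved lower bounds for local functions that are either arbitrary or related in a deterministic sense. Scaman et al.\ \cite{Scaman} found the optimal rates for arbitrary local functions on worst-case networks. Their hard instances place two halves of a function at opposite ends of the graph, so that each step of progress requires a trip across it.

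Independent samples do not allow such a placement. Take sensors on a grid that train a common classifier. A frequent kind of example is found near every sensor. Only rare kinds require long trips, and rare kinds contribute little to the risk. To our knowledge, the resulting tradeoff has not been determined, even for the square grid.

\subsection{Related methods}\label{related}
Let the losses be $H$-smooth, where $H=\infty$ is allowed, and set
\begin{equation}\label{kappa}
\mu:=\frac{L}{B\sqrt N},\qquad \kappa:=\min\{N,\,H/\mu\}.
\end{equation}
Thus $\kappa$ is the condition number of the regularized empirical risk, after smoothing if necessary. The symbol $\tilde O$ hides logarithmic factors.

Accelerated gradient descent over a spanning tree takes $\tilde O(D\sqrt\kappa)$ rounds, which is the worst-case rate for arbitrary local functions \cite{Scaman}. Passing a stochastic gradient iterate along a tour of the network takes $O(n)$ rounds.

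DANE \cite{DANE} and DiSCO \cite{DISCO} exploit the similarity of local Hessians in a server model. Tian et al.\ \cite{Tian} extend this approach to networks, where the count is multiplied by the inverse square root of the spectral gap. Lee, Lin, Ma and Yang \cite{Lee} need only $\tilde O(1+\sqrt{\kappa/m})$ server rounds, provided that each machine also receives a resampled part of the other machines' data. They prove a matching lower bound for a class of span-restricted algorithms. On a network, their method takes $\tilde O(D+D\sqrt{\kappa/m})$ rounds. Server models that limit the number of local queries are studied in \cite{W18,W21,Nov}.

Richards and Rebeschini \cite{RR} use stability to tune decentralized subgradient descent. The closest earlier analysis to Section \ref{sec:upper} is that of Wang, Wang, Kolar and Srebro \cite{WWKS}. They prove a stability bound for graph-regularized multi-task learning and minimize the regularized objective by accelerated methods. Adding momentum to decentralized gradient descent goes back to \cite{JXM}.

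\subsection{Contribution and notation}
We work in the following model.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[a)] Every $f(\cdot;z)$ is convex and $L$-Lipschitz on $\RR^d$. It has an $H$-Lipschitz gradient, where $\mu\le H\le\infty$, and $H=\infty$ imposes no condition.
\item[b)] The agents know the graph and the parameters, and they share a random seed. An $R$-round algorithm has phases $0,\ldots,R$ of local computation. Between two phases, neighbors exchange arbitrary messages.
\item[c)] An agent accesses only its own samples, by querying values and subgradients at points of norm at most $2B$. Any finite bound on the number of queries is allowed.
\end{enumerate}
\end{assumption}

Part c) is the usual black-box convention. It prevents an agent from sending a whole loss function to another agent. We call an algorithm \emph{$C$-accurate} if, on every instance, every agent outputs a point $x\in\cX$ with $\EE F(x)-F^*\le C\varepsilon$.

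Let $r_v(q)$ be the least radius of a ball around $v$ that contains at least $q$ agents, and define
\begin{equation}\label{chi}
\chi:=\min_v\ \max_{1\le q\le n}\ \frac{r_v(q)}{\sqrt q}.
\end{equation}
Since $r_v(2)=1$ and $r_v(q)\le\min\{q,D\}$, we have $1/\sqrt2\le\chi\le\sqrt D$. Our results are the following.
\begin{itemize}
\item Minimizing a function of the form \eqref{yly} gives an $O(1)$-accurate algorithm with $\tilde O(D+\sqrt{T\kappa/N})$ rounds, where $T$ is the largest commute time of the mixing matrix (Theorems \ref{th:ns} and \ref{th:sm}). The bound does not depend on $d$.
\item On every network, and in high dimension, an $O(1)$-accurate algorithm needs $\tilde\Omega(D+\chi\sqrt{\kappa/m})$ rounds (Theorem \ref{th:low}). Hence the first algorithm is optimal, up to logarithms, on the standard networks and in the worst case (Corollary \ref{cor}).
\item On every network, a second algorithm attains the lower bound up to a factor $n^{\delta}(\log 2Nd)^{O(1/\delta)}$, for any $\delta\in(0,1)$ (Theorem \ref{th:all}).
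\end{itemize}
Thus the factor $D$ that multiplies $\sqrt{\kappa/m}$ in Section \ref{related} is replaced by $\chi$, no samples are moved, and $\chi$ cannot be improved. For nonsmooth losses on the square grid, the count drops from order $n$ to $\tilde\Theta(\sqrt n)$, the same as on the complete graph.

We write $\bx=[x_{(i)}]$ for the stacked vector, and $\|\bx\|_Q^2=\sum_{i,j}Q_{ij}\langle x_{(i)},x_{(j)}\rangle$ for an $n\times n$ matrix $Q\succeq0$. Note that $\mu B^2=L^2/(\mu N)=\varepsilon$. Strongly convex subproblems that involve a single agent are treated as solved exactly; Remark \ref{rem:exact} justifies this.

Two standard facts are used. First, a convex $\beta$-smooth function $\phi$ on $\RR^d$ satisfies
\begin{equation}\label{coco}
\|\nabla\phi(x)-\nabla\phi(y)\|^2\le2\beta\big(\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle\big).
\end{equation}
Second, let $\Psi=\Psi_1+\Psi_2$ on a Euclidean space, where $\Psi_1$ is $\lambda$-smooth and $(\lambda/\tau)$-strongly convex, and $\Psi_2$ is proper, closed and convex. Starting from $y_0=x_0$, let
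\[
x_t=\mathrm{prox}_{\Psi_2/\lambda}\big(y_{t-1}-\nabla\Psi_1(y_{t-1})/\lambda+\zeta_t\big),\qquad
y_t=x_t+\tfrac{\sqrt\tau-1}{\sqrt\tau+1}(x_t-x_{t-1}),
\]
with errors $\|\zeta_t\|\le\zeta$. Then \cite[Proposition 4]{SLB} gives
\begin{equation}\label{acc}
\sqrt{\Psi(x_t)-\min\Psi}\le e^{-t/(2\sqrt\tau)}\sqrt{2(\Psi(x_0)-\min\Psi)}+t\zeta\sqrt{2\lambda\tau}.
\end{equation}

\section{Convergence analysis}\label{sec:upper}
\subsection{Bounded overfitting}
Let $g(\cdot;z)$ be convex losses with a common Lipschitz bound, with subgradients $\nabla g$ and mean $G$. Place independent samples $z_1,\ldots,z_k$ at fixed agents $i_1,\ldots,i_k$. For $Q\succ0$ and a fixed vector $\mathbf c$, define the Lyapunov function
\begin{equation}\label{xi}
\xi(\bx):=\frac1k\sum_{j=1}^k g(x_{(i_j)};z_j)+\rho(\bx),\qquad \rho(\bx):=\frac12\|\bx\|_Q^2-\langle\mathbf c,\bx\rangle,
\end{equation}
and let $\hat\bx$ be its minimizer over $\cX^n$. The next lemma is a stability argument in the style of \cite{BE,SSSS,WWKS}.

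\begin{lemma}\label{lem:stab}
Suppose that $\|x_{(i)}\|^2\le\omega\|\bx\|_Q^2$ for all $\bx$ and $i$. Then, for all fixed $x^\circ\in\cX$ and $a\in\RR^d$,
\[
\EE\Big[\frac1k\sum_jG(\hat x_{(i_j)})+\rho(\hat\bx)\Big]\le G(x^\circ)+\rho(x^\circ,\ldots,x^\circ)+\frac{2\omega V}{k},
\]
where $V=\frac1k\sum_j\EE\|\nabla g(\hat x_{(i_j)};z')-a\|^2$ and $z'$ is a fresh sample.
\end{lemma}
\begin{proof}
Fix $j$, and let $\hat\bx'$ be the minimizer after $z_j$ is replaced by $z'$. Put $y=\hat x_{(i_j)}$, $y'=\hat x'_{(i_j)}$ and $\Gamma_j=\EE[G(y)-g(y;z_j)]$. Exchanging $z_j$ and $z'$ shows that $\EE(y-y')=0$ and
\[
\Gamma_j=\EE[g(y;z')-g(y';z')]=\EE[g(y';z_j)-g(y;z_j)].
\]
Both objectives are $1$-strongly convex in $\|\cdot\|_Q$. Adding their two growth inequalities gives
\[
\|\hat\bx-\hat\bx'\|_Q^2\le\tfrac1k\big[g(y';z_j)-g(y;z_j)+g(y;z')-g(y';z')\big].
\]
Hence $\EE\|y-y'\|^2\le2\omega\Gamma_j/k$. Let $V_j=\EE\|\nabla g(y;z')-a\|^2$. By convexity and the Cauchy--Schwarz inequality,
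\[
\Gamma_j\le\EE\langle\nabla g(y;z')-a,\,y-y'\rangle\le\sqrt{V_j\cdot2\omega\Gamma_j/k},
\]
so $\Gamma_j\le2\omega V_j/k$. Average over $j$, and use $\EE\xi(\hat\bx)\le\EE\xi(x^\circ,\ldots,x^\circ)$.
\end{proof}

\subsection{Bounded deviation between agents}
Let $W$ be an irreducible stochastic matrix such that $w_{ij}\ne0$ only if $i=j$ or $i$ and $j$ are neighbors. Assume that $W$ is reversible with stationary distribution $\pi$. Put $\Pi=\mathrm{diag}(\pi)$ and $\cL=\Pi(I-W)$. Let $T$ be the least number such that
\begin{equation}\label{T}
(u_i-u_j)^2\le T\,u^{\top}\cL u\qquad\text{for all }u\in\RR^n\text{ and all }i,j.
\end{equation}
This is the largest effective resistance, which equals the largest commute time of the random walk $W$ \cite{Chandra}. Taking for $u$ the distance from an end of a diameter shows that $T\ge D^2$.

For the simple random walk on a breadth-first spanning tree, each edge has weight $1/(2n-2)$ in $\cL$, and each path has at most $2D$ edges. So every network has a mixing matrix with
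\begin{equation}\label{tree}
T\le4nD.
\end{equation}

In the rest of this section we take $\mathbf c=0$ and $Q=\mu\Pi+b\cL$ in \eqref{xi}, where $b>0$. When $W$ is symmetric, $g=f$ and all samples are used, $(n/b)\xi$ is the function \eqref{yly} with $\alpha=1/b$, plus a ridge term.

\begin{lemma}\label{lem:dev}
The hypothesis of Lemma \ref{lem:stab} holds with $\omega=1/\mu+T/b$.
\end{lemma}
\begin{proof}
Some agent $j$ has $\|x_{(j)}\|\le\|\bx\|_\Pi$. Summing \eqref{T} over the coordinates gives $\|x_{(i)}-x_{(j)}\|\le\sqrt T\|\bx\|_\cL$. Therefore
\[
\|x_{(i)}\|^2\le\big(\|\bx\|_\Pi+\sqrt T\|\bx\|_\cL\big)^2\le(1/\mu+T/b)\big(\mu\|\bx\|_\Pi^2+b\|\bx\|_\cL^2\big).\qedhere
\]
\end{proof}

Let $g_i=\frac1k\sum_{j:\,i_j=i}g(\cdot;z_j)$ and $\tau=1+2b/\mu$. Starting from zero, the agents run
\begin{equation}\label{iter}
\boxed{\begin{aligned}
x_{(i)}(t+1)&=\argmin_{x\in\cX}\ g_i(x)+\frac{(\mu+2b)\pi_i}{2}\Big\|x-\frac{b}{\mu+2b}\Big(y_{(i)}(t)+\sum_jw_{ij}y_{(j)}(t)\Big)\Big\|^2,\\
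y_{(i)}(t+1)&=x_{(i)}(t+1)+\tfrac{\sqrt\tau-1}{\sqrt\tau+1}\big(x_{(i)}(t+1)-x_{(i)}(t)\big).
\end{aligned}}
\end{equation}
Each iteration takes one round, in which an agent sends one vector to its neighbors.

\begin{lemma}\label{lem:speed}
Suppose that the losses $g$ are $3L$-Lipschitz and $\omega\le N/\mu$. After $O(\sqrt{1+b/\mu}\,\log N)$ iterations of \eqref{iter}, every $x_{(i)}(t)$ is within $B/\sqrt N$ of $\hat x_{(i)}$.
\end{lemma}
\begin{proof}
In the norm $\|\cdot\|_\Pi$, the function $\rho$ has gradient $(\mu I+b(I-W))\bx$. It is $\mu$-strongly convex and $(\mu+2b)$-smooth. So \eqref{iter} is the method in \eqref{acc} with $\Psi_1=\rho$ and $\zeta=0$. Since $\xi(0)-\xi(\hat\bx)\le3LB$, we get
\[
\|x_{(i)}(t)-\hat x_{(i)}\|^2\le2\omega\big(\xi(\bx(t))-\xi(\hat\bx)\big)\le12N^{3/2}B^2e^{-t/\sqrt\tau}.\qedhere
\]
\end{proof}

\subsection{Bounded excess risk}
We begin with general losses, for which one run of \eqref{iter} is enough.

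\begin{theorem}\label{th:ns}
Under Assumption \ref{ass}, run \eqref{iter} on all $N$ samples with $g=f$ and $b=\mu T$. After $O(\sqrt T\log N)$ rounds,
\[
\frac1n\sum_{i=1}^n\EE F(x_{(i)})-F^*\le6\varepsilon.
\]
Averaging the copies over a spanning tree takes $2D\le2\sqrt T$ more rounds and gives a $6$-accurate algorithm.
\end{theorem}
\begin{proof}
Lemma \ref{lem:dev} gives $\omega=2/\mu$. Apply Lemma \ref{lem:stab} with $x^\circ=x^*$ and $a=0$. We have $\rho\ge0$, $\rho(x^*,\ldots,x^*)\le\mu B^2/2$ and $V\le L^2$. Hence
\[
\frac1n\sum_i\EE F(\hat x_{(i)})-F^*\le\frac{\mu B^2}2+\frac{4L^2}{\mu N}=4.5\,\varepsilon.
\]
By Lemma \ref{lem:speed}, replacing $\hat x_{(i)}$ by $x_{(i)}(t)$ adds at most $\varepsilon$. The last claim follows from convexity.
\end{proof}

\begin{remark}
For symmetric $W$ and arbitrary local functions, the bias bound of \cite{YLY} is proportional to $\alpha$ divided by the spectral gap. Here the part of the bias due to the stepsize is $2\alpha L^2T/(nm)$, and $T/n\le2/(1-\lambda_2(W))$. So independence gains a factor $m$, and it also replaces the inverse gap by $T/n$. On the square grid, these two quantities are of order $n$ and $\log n$, respectively.
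\end{remark}

For smooth losses we run \eqref{iter} several times. Each run recenters the losses at the previous output, as in \cite{SVRG,DANE}. This reduces $V$ and permits a larger stepsize.

\begin{theorem}\label{th:sm}
Under Assumption \ref{ass}, there is an $O(1)$-accurate algorithm that takes
\[
O\big((D+\sqrt{T\kappa/N})\log^{5/2}N\big)
\]
rounds.
\end{theorem}
\begin{proof}
We may assume that $N$ exceeds an absolute constant, since otherwise the output $0$ is $O(1)$-accurate. Let $p=\lceil\log_3\sqrt N\rceil$ and $k=\lfloor N/(2p)\rfloor$. If $\kappa>k/64$, Theorem \ref{th:ns} gives the claim. Otherwise $H/\mu=\kappa\le k/64$. Take $b=64HT/k$, so that $\omega\le k/(32H)\le N/\mu$.

Start from $u=0$ and run stages $s=p-1,\ldots,0$. In stage $s$, the agents first compute the average $a$ of $\nabla f(u;z)$ over $\lfloor N/2^{s+2}\rfloor$ unused samples. They then run \eqref{iter} on $k$ other unused samples, with the $3L$-Lipschitz losses
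\[
g(x;z)=f(x;z)-\langle\nabla f(u;z)-a,\,x\rangle.
\]
The next value of $u$ is $u^+=\frac1k\sum_jx_{(i_j)}$. At most $N$ samples are used in total. By Lemma \ref{lem:speed}, a stage takes $O(D+\sqrt{1+T\kappa/k}\log N)$ rounds, which gives the stated count.

Condition on $u$ and $a$. Then $G=F+\langle e,\cdot\rangle$ with $e=a-\nabla F(u)$. Write $\Delta=F-F^*$ and $\bar\Delta=\frac1k\sum_j\EE\Delta(\hat x_{(i_j)})$. By \eqref{coco} and the optimality of $x^*$,
\[
\EE_z\|\nabla f(x;z)-\nabla f(x^*;z)\|^2\le2H\Delta(x)\qquad\text{for all }x\in\cX.
\]
Hence $V\le4H(\bar\Delta+\Delta(u))$, and Lemma \ref{lem:stab} gives
\[
\bar\Delta\le\varepsilon/2+2B\|e\|+\tfrac14\big(\bar\Delta+\Delta(u)\big).
\]
Since $B\,\EE\|e\|=O(2^{s/2}\varepsilon)$, we obtain $\EE\Delta(u^+)\le\frac13\EE\Delta(u)+O(2^{s/2}\varepsilon)$. The final error is at most $3^{-p}LB+\sum_sO(3^{-s}2^{s/2}\varepsilon)=O(\varepsilon)$.
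\end{proof}

\section{A lower bound for every network}
\begin{theorem}\label{th:low}
There is an absolute constant $c_0$, and for each $C\ge1$ a constant $c_1>0$, such that the following holds on every network. If a $C$-accurate algorithm makes at most $M\ge1$ queries in dimension $d\ge c_0N^3\log(NM)$, then its number of rounds satisfies
\[
R+1\ \ge\ c_1\Big(D+\frac{\chi\sqrt{\kappa/m}}{\log^3N}\Big).
\]
\end{theorem}

The hard instance consists of chains whose links are scattered among the samples. Chains split among machines appear in \cite{AS,Lee}, and flat links with a random rotation appear in \cite{WS,W18}. The additional feature here is that one chain has links of many different rarities, so it tests the network at all scales at once.

\subsection{The hard instance}
Fix an integer $h\ge0$, and put
\[
P=2m4^h,\qquad \ell=\lceil\log_2(4nP2^h)\rceil,\qquad K=\ell2^h.
\]
There are $P$ chains, indexed by $c$, and $K$ levels, indexed by $j$. Divide the levels into consecutive blocks $1,\ldots,2^h$ of length $\ell$. The \emph{order} of a block is the largest $s$ such that $2^s$ divides its index. For a level $j$ in a block of order $s$, let $\sigma_j=2^s$. Set $\sigma_{K+1}=0$ and
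\[
Z=\sum_{j=1}^K\sigma_j=\ell2^h(1+h/2),\qquad a_j^2=\frac{B^2(\sigma_j+\sigma_{j+1})}{2PZ},\qquad\theta_j=\frac{\sigma_j}{4Z}.
\]
Draw orthonormal vectors $e_{j,c}\in\RR^d$ uniformly at random. Define $u_{j,c}(x)=\langle e_{j,c},x\rangle/a_j$ and $u_{0,c}=1$. Let $\psi_j$ be the convex function that vanishes on $(-\infty,\theta_j]$ and has derivative $\min\{1,(t-\theta_j)/\theta_j\}$ at $t\ge\theta_j$. Then $\psi_j(t)\ge t-\frac32\theta_j$.

At level $j$, partition the chains into $2m\sigma_j^2$ groups of equal size. A sample $z$ picks one group $z_j$ at each level, uniformly and independently. We say that it \emph{holds the link} $(j,c)$ if $c\in z_j$. Its loss is
\[
f(x;z)=\gamma\sum_{j=1}^K\frac{2m\sigma_j^2}{P}\sum_{c\in z_j}\psi_j(u_{j-1,c}-u_{j,c}),\qquad
\gamma=\min\Big\{\frac{LB}{4Z\sqrt m},\ \frac{HB^2}{64mZ^2}\Big\}.
\]

\begin{lemma}\label{lem:inst}
These losses satisfy Assumption \ref{ass}a), and $F^*=0$. If $u_{K,c}(x)\le1/8$ for all $c$, then $F(x)\ge\gamma/2$.
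\end{lemma}
\begin{proof}
The gradient of $u_{j-1,c}-u_{j,c}$ has squared norm at most $4PZ/(B^2\sigma_j)$. These gradients are orthogonal for distinct links whose levels have the same parity. So level $j$ contributes to $f$ a gradient of squared norm at most $8\gamma^2mZ\sigma_j/B^2$, and a curvature of at most $32\gamma mZ^2/B^2$. Adding the two parity classes shows that $f(\cdot;z)$ is $(4\gamma Z\sqrt m/B)$-Lipschitz and $(64\gamma mZ^2/B^2)$-smooth.

Next, $F=\frac\gamma P\sum_{j,c}\psi_j(u_{j-1,c}-u_{j,c})\ge0$. It vanishes at $\sum_{j,c}a_je_{j,c}$, which lies in $\cX$. Summing along each chain gives $F\ge\frac\gamma P\sum_c(1-u_{K,c}-\frac38)$.
\end{proof}

\subsection{Bounded progress per round}
Given the samples, we define the set $\cK_i(t)$ of pairs $(j,c)$ \emph{known} to agent $i$ in phase $t$. For $t=0$, start with all pairs $(0,c)$. For $t\ge1$, start with the union of $\cK_{i'}(t-1)$ over $i'=i$ and the neighbors $i'$ of $i$. Then repeatedly add $(j,c)$ whenever $(j-1,c)$ is present and a sample of agent $i$ holds the link $(j,c)$. In each chain the known pairs form an initial segment. The sets $\cK_i(t)$ do not depend on the vectors $e_{j,c}$.

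\begin{lemma}\label{lem:prog}
Suppose that $2^h\chi>\max\{2(h+2)R,\,D\}$. With probability at least $3/4$, no agent knows a pair of level $K$ in phase $R$.
\end{lemma}
\begin{proof}
Fix a chain and a block of order $s$. A ball with at most $4^s$ agents holds a given link of this block with probability at most $1/2$. It therefore holds all $\ell$ of them with probability at most $2^{-\ell}$. For each center it suffices to consider the largest such ball. By a union bound, the following event has probability at least $1-nP2^h2^{-\ell}\ge3/4$:
\begin{quote}
For all $s$, any ball that holds every link of some chain in some block of order $s$ has more than $4^s$ agents.
\end{quote}

Assume this event, and suppose that some agent knows $(K,c)$ in phase $R$. Tracing the definition backward gives agents $v_1,\ldots,v_K$ and phases $0\le t_1\le\cdots\le t_K\le R$ such that $v_j$ holds the link $(j,c)$ and $\mathrm{dist}(v_j,v_{j'})\le|t_j-t_{j'}|$.

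For each $s=0,\ldots,h$, divide the blocks into $2^{h-s}$ consecutive windows of $2^s$ blocks. The \emph{duration} of a window is the difference between its last and first $t_j$. Call the window \emph{long} if its duration exceeds
\[
R_s:=(h+2)R\,2^{s-h}.
\]
For fixed $s$ the durations sum to at most $R$, so at most a fraction $1/(h+2)$ of the blocks lie in long windows. There are $h+1$ values of $s$. Hence some block lies in no long window. Let $v=v_j$ for a level $j$ of that block.

For each $s$, the ball of radius $R_s$ around $v$ holds every link of chain $c$ in the window of $2^s$ blocks that contains $j$. The last block of this window has order at least $s$. Thus $r_v(4^s+1)\le R_s$.

For $q\le4^h$, take the least $s\ge0$ with $4^s\ge q$. Then $2^s\le2\sqrt q$, so $r_v(q)/\sqrt q\le2(h+2)R\,2^{-h}$. For $q>4^h$ we have $r_v(q)/\sqrt q\le D2^{-h}$. By \eqref{chi}, this contradicts the hypothesis.
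\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
We first bound $R$ in terms of $D$. A shortest path of length $D$ contains more than $D/(2R+1)$ vertices whose balls of radius $R$ are disjoint. So the output of some agent depends on only $k\le N(2R+1)/D$ samples.

Take $f(x;z)=zLx_1$, where $z\in\{-1,1\}$ has mean $\pm\delta$ and $\delta=1/(4\sqrt k)$. The two laws of these $k$ samples have relative entropy at most $3k\delta^2$, and hence total variation distance at most $1/2$. The two expected excess risks of this agent sum to $\delta L(2B+\EE_+x_1-\EE_-x_1)\ge\delta LB$. Thus $C\varepsilon\ge LB/(8\sqrt k)$, which gives
\begin{equation}\label{diam}
D\le64C^2(2R+1).
\end{equation}

Now let $h$ satisfy
\begin{equation}\label{hcond}
Z<\frac{\sqrt{\kappa/m}}{16C}.
\end{equation}
Then $\gamma/4>C\varepsilon$ by \eqref{kappa}. Also $2^h\le K\le Z\le\sqrt n$ and $P\le2N$. We claim that
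\begin{equation}\label{claim}
2^h\chi\le\max\{2(h+2)R,\,D\}.
\end{equation}

Consider an idealized run, in which the answers to agent $i$ in phase $t$ omit every link $(j,c)$ with $(j-1,c)\notin\cK_i(t)$. Fix the samples and the seed. By induction, everything that agent $i$ sees up to phase $t$ is a function of the vectors indexed by $\cK_i(t)$. Given those vectors, each remaining $e_{j,c}$ is uniform on the unit sphere of a subspace of dimension at least $d-PK$. So at any query or output $x$ of this agent, concentration on the sphere gives, for each unknown pair,
\[
\Pr\Big(|u_{j,c}(x)|>\frac1{8Z}\Big)\le2\exp\Big(-\frac{d-PK}{1024PZ^3}\Big).
\]
There are at most $(M+n)PK$ such events. If $c_0$ is large, none of them occurs with probability at least $3/4$.

Both ends of an omitted link are unknown. When none of these events occurs, the argument of that link is therefore at most $1/(4Z)\le\theta_j$, and the link contributes neither value nor gradient. The idealized and actual runs then coincide.

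If \eqref{claim} fails, Lemmas \ref{lem:inst} and \ref{lem:prog} show that, with probability at least $1/2$, every output has $F\ge\gamma/2$. For some fixed choice of the vectors, the expected excess risk of an agent is then at least $\gamma/4>C\varepsilon$. This contradiction proves \eqref{claim}.

Take the largest $h$ that satisfies \eqref{hcond}. Since $h+1$ violates it, $\sqrt{\kappa/m}=O(C2^h\log^2N)$. So \eqref{claim} gives
\[
\chi\sqrt{\kappa/m}=O\big(C(R+D)\log^3N\big).
\]
If no $h$ satisfies \eqref{hcond}, then $\sqrt{\kappa/m}=O(C\log N)$, and the same bound follows from $\chi\le D$. Combining it with \eqref{diam} proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
In high dimension, the following round counts are optimal up to powers of $\log N$, and they are attained by the algorithm of Theorem \ref{th:sm}.
\begin{enumerate}
\item[a)] On complete graphs, hypercubes, bounded-degree expanders, and grids and tori of fixed dimension at least two with equal sides, the count is $D+\sqrt{\kappa/m}$.
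\item[b)] On the worst network with $n$ agents and diameter at most $D$, where $1\le D<n$, the count is $D+\sqrt{D\kappa/m}$. For nonsmooth losses this is of order $\sqrt{nD}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the networks in a), the simple random walk has $T=O(n\log n)$ \cite{Chandra}, and $\chi\ge1/\sqrt2$.

The upper bound in b) follows from \eqref{tree}. For the lower bound, the term $D$ is given by any network of diameter $D$. Next, replace each edge of the infinite binary tree by a path of length $k\le n/3$, and keep the first $n$ vertices in breadth-first order. The diameter is $O(k\log n)$. Every ball of radius less than $k$ has fewer than $3k$ vertices, so $\chi\ge\sqrt{k/3}$. Take $k$ to be a small multiple of $D/\log n$. If this is below one, use $\chi\ge1/\sqrt2$ instead.
\end{proof}

\section{Learning on irregular networks}
\subsection{Problem statement}
The commute time depends on the worst-connected agents, whereas $\chi$ depends only on the best center.

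\textbf{Example.} Join about $\sqrt n$ paths of length about $\sqrt n$ at a common endpoint. Then $\chi=O(1)$. For any reversible $W$, one of the paths has total edge weight $O(n^{-1/2})$, so $T=\Omega(n^{3/2})$. For nonsmooth losses, Theorem \ref{th:ns} gives about $n^{3/4}$ rounds, while Theorem \ref{th:low} gives about $n^{1/2}$.

The next theorem shows that the lower bound is the correct one.

\begin{theorem}\label{th:all}
Under Assumption \ref{ass}, let $\Lambda=\log(2Nd)$. On every network there is a $6$-accurate algorithm that takes
\[
\big(D+\chi\sqrt{\kappa/m}\big)\cdot\Lambda^{O(1)}\exp\Big(O\big(\sqrt{\log n\,\log\Lambda}\big)\Big)
\]
rounds.
\end{theorem}

We again replace consensus by a penalty, now on a star with one leaf for each sample. Let $\beta=\kappa\mu$. If $\beta=H$, put $\phi=f$. Otherwise $\beta=N\mu$, and we put
\[
\phi(x;z)=\min_y\ f(y;z)+\frac\beta2\|y-x\|^2.
\]
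In both cases $\phi(\cdot;z)$ is convex, $L$-Lipschitz and $\beta$-smooth, and $f-\varepsilon/2\le\phi\le f$. For a list $S$ of samples, let $\phi_S$ be the average of their functions $\phi(\cdot;z)$. Define
\begin{equation}\label{sub}
x(S,\lambda,c):=\argmin_{x\in\cX}\ \phi_S(x)+\frac\lambda2\|x\|^2-\langle c,x\rangle.
\end{equation}
Let $S_0$ be the list of all samples. Lemma \ref{lem:stab}, applied with a single copy and $Q=\mu$, gives
\begin{equation}\label{erm}
\EE F(x(S_0,\mu,0))-F^*\le\frac\varepsilon2+\frac{\mu B^2}2+\frac{2L^2}{\mu N}=3\varepsilon.
\end{equation}

It remains to compute $x(S_0,\mu,0)$. We use the samples near a good center as a preconditioner for those farther away, recursively, as is done with sparser graphs in Laplacian solvers \cite{ST}. Each level combines the correction step of \cite{DANE} with an accelerated proximal point loop \cite{LMH}.

The difficulty is that the same nearby samples must be used many times, while the analysis of a correction step needs fresh samples. We handle this with the random rounding device of Saks and Zhou \cite{SZ}. After rounding, the iterates agree with high probability with a sequence that does not depend on which samples served as the preconditioner.

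\subsection{One correction step}
\begin{lemma}\label{lem:corr}
Fix $S$, $\lambda>0$, $c$ and $u\in\cX$. Put $x^\star=x(S,\lambda,c)$ and
\[
\cN(x)^2:=\|x-x^\star\|^2+\frac1{\beta\lambda|S|}\sum_{z\in S}\|\nabla\phi(x;z)-\nabla\phi(x^\star;z)\|^2.
\]
Let $S'$ consist of $k\ge32\beta/\lambda$ independent uniform draws from $S$. Then the point
\[
u^+=x\big(S',\lambda,\,c+\nabla\phi_{S'}(u)-\nabla\phi_S(u)\big)
\]
satisfies $\EE\,\cN(u^+)^2\le\frac13\cN(u)^2$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:stab} with a single copy, $Q=\lambda$, $\mathbf c=c$, $x^\circ=x^\star$ and $a=\nabla\phi_S(u)$. Let $z$ be uniform on $S$, and take $g(x;z)=\phi(x;z)-\langle\nabla\phi(u;z)-a,x\rangle$. Then $G=\phi_S$, and the minimizer of $\xi$ is $u^+$.

By \eqref{coco} and the optimality of $x^\star$, the objective in \eqref{sub} exceeds its minimum by at least $\frac\lambda2\cN(x)^2$ at every $x\in\cX$. Also $V\le2\beta\lambda(\EE\,\cN(u^+)^2+\cN(u)^2)$. Therefore
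\[
\EE\,\cN(u^+)^2\le\frac{4V}{\lambda^2k}\le\frac14\big(\EE\,\cN(u^+)^2+\cN(u)^2\big).\qedhere
\]
\end{proof}

\subsection{The recursive algorithm}
\begin{proof}[Proof of Theorem \ref{th:all}]
\emph{Parameters.} Let $A=(2Nd)^{C_0}$, where $C_0$ is a large absolute constant. Put
\[
J=\lceil10\log^2A\rceil,\qquad\tau=J^2e^{\sqrt{\log n\log J}},\qquad I=\lceil\sqrt\tau\rceil J,
\]
\[
\mu_l=\mu\tau^l,\qquad\delta_l=BA^{-2l-1},\qquad k_0=N,\qquad k_l=\lceil32\kappa\tau^{-l}\rceil\quad(l\ge1).
\]
Let $h$ be the least $l\ge0$ such that $\mu_l\ge\beta$ or $J^lk_l\le m$. For $l<h$ we have $m<J^lk_l\le33N\tau^{-l/2}$. Hence
\begin{equation}\label{depth}
\tau^{h-1}\le(33n)^2.
\end{equation}
Also $\tau\le J^{5/2}\sqrt n$ and $IJ\le\tau^2$. So $h$, $I$, $\tau$ and $(IJ)^h$ are bounded by a fixed polynomial in $n$ and $\log A$. We can therefore choose $C_0$ so that
\begin{equation}\label{big}
h\le\log A,\qquad 4I\tau\sqrt d\le A,\qquad 6h(IJ)^h\sqrt{Nd}\le A/N.
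\end{equation}
In particular, $e^{-J/2}\le A^{-2h-3}$.

\emph{Placing the samples.} From the shared seed, draw a tree of lists of indices. The root is $(1,\ldots,N)$. Each list at depth $l<h$ has $J$ children, and each child consists of $k_{l+1}$ independent uniform draws from its parent. Let $U_l$ be the set of indices that occur at depth $l$. These sets decrease with $l$, and $|U_l|\le J^lk_l$.

Let $v$ attain the minimum in \eqref{chi}. Assign the indices to the actual samples so that, for each $l$, the set $U_l$ labels $|U_l|$ samples closest to $v$. No sample is moved. The assignment depends only on the tree, so the relabeled samples are i.i.d.\ and independent of the tree. We condition on them.

Agent $v$ directs the computation. It obtains any weighted sum of gradients over $U_l$, at a point of its choice, in $2r_v(\lceil|U_l|/m\rceil)$ rounds. We call this a \emph{gather at depth $l$}.

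We now define a procedure for each list $S$ at depth $l$, by downward induction on $l$. For every fixed $S$ and input $c$, it returns a point of $\cX$ within $\delta_l$ of $x(S,\mu_l,c)$, except with probability at most $p_l$. The probability is over the descendants of $S$ and fresh random bits.

\emph{Leaves.} If $J^hk_h\le m$, agent $v$ holds all of $S$ and solves the problem alone. Otherwise $\mu_h\ge\beta$. A projected gradient step of size $1/(\mu_h+\beta)$ then halves the distance to the solution, so $J$ gathers suffice. Thus $p_h=0$.

\emph{The ideal outer loop.} Let $l<h$ and $\nu=\mu_{l+1}-\mu_l$. Define
\[
\Psi(y)=\min_{x\in\cX}\ \phi_S(x)+\frac{\mu_l}2\|x\|^2-\langle c,x\rangle+\frac\nu2\|x-y\|^2.
\]
This function is $\nu$-smooth and $(\nu/\tau)$-strongly convex, where $\nu/\tau\ge\mu/2$. Its minimizer is $x(S,\mu_l,c)$, and
\[
y-\nabla\Psi(y)/\nu=x(S,\mu_{l+1},c+\nu y).
\]
Let $x_0$ be the projection of $c/\mu_l$ onto $\cX$. Then $\Psi(x_0)-\min\Psi\le2LB$.

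Run $I$ steps of the method in \eqref{acc} with $\Psi_2=0$. In step $t$, let $x_t$ be the point $x(S,\mu_{l+1},c+\nu y_{t-1})$ rounded to a cubic grid of mesh $\delta_l/A$, with a fresh uniform shift. The rounding errors have norm at most $\sqrt d\,\delta_l/A$. By \eqref{acc}, strong convexity and \eqref{big},
\[
\|x_I-x(S,\mu_l,c)\|\le4BN^{1/4}e^{-J/2}+2I\tau\sqrt d\,\delta_l/A\le\delta_l.
\]
The output is the projection of $x_I$ onto $\cX$. This ideal sequence depends on $S$, $c$ and the shifts, but not on the descendants of $S$.

\emph{The inner loop.} The actual procedure replaces each point $x^\star=x(S,\mu_{l+1},c')$ by an approximation $u_J$ before rounding. Let $S_1,\ldots,S_J$ be the children of $S$. Start from $u_0=0$, and let $u_j$ be the output of the procedure of $S_j$ on the input
\[
c'+\nabla\phi_{S_j}(u_{j-1})-\nabla\phi_S(u_{j-1}).
\]
Computing this input takes one gather at depth $l$.

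Suppose that $c'$ is fixed. Then $u_{j-1}$ is independent of $S_j$ and its descendants, so both Lemma \ref{lem:corr} and the induction hypothesis apply. Let $E_j$ be the event that the first $j$ calls succeed. We have $\Pr(E_J)\ge1-Jp_{l+1}$. The function $\cN$ is Lipschitz with constant $\sqrt{1+\beta/\mu_{l+1}}\le\sqrt{2N}$. By Minkowski's inequality, the numbers $b_j=(\EE[1_{E_j}\cN(u_j)^2])^{1/2}$ satisfy
\[
b_j\le3^{-1/2}b_{j-1}+\sqrt{2N}\,\delta_{l+1},\qquad b_0\le2B\sqrt{2N}.
\]
Hence $\EE[1_{E_J}\|u_J-x^\star\|]\le b_J\le6\sqrt N\delta_{l+1}$.

A freshly shifted grid of mesh $\eta$ rounds two points $u$ and $x$ differently with probability at most $\|u-x\|_1/\eta\le\sqrt d\,\|u-x\|/\eta$. So $u_J$ and $x^\star$ are rounded to the same point, except with probability at most $Jp_{l+1}+6\sqrt{Nd}/A$.

Apply this bound to each of the $I$ inputs $c'=c+\nu y_{t-1}$ of the \emph{ideal} sequence. This is valid because these inputs do not depend on the descendants of $S$. If none of the $I$ exceptional events occurs, then the actual sequence equals the ideal one, by induction on $t$. Therefore
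\[
p_l\le I\big(Jp_{l+1}+6\sqrt{Nd}/A\big),
\]
and \eqref{big} gives $p_0\le1/N$.

Agent $v$ runs the root procedure with $c=0$ and broadcasts the result. By \eqref{erm}, its expected excess risk is at most $3\varepsilon+L\delta_0+2LB/N\le6\varepsilon$.

\emph{Counting rounds.} There are at most $(IJ)^{l+1}\le(2J^2\sqrt\tau)^{l+1}$ gathers at depth $l$. At depth $0$, each takes at most $2D$ rounds. For $1\le l\le h$ we have $\tau^{l-1}<\kappa$, so $k_l\le33\kappa\tau^{1-l}$. A gather at depth $l$ is free if $|U_l|\le m$. Otherwise, by \eqref{chi}, it takes at most
\[
2\chi\sqrt{2|U_l|/m}=O\big(\chi\sqrt{\kappa/m}\;J^{l/2}\tau^{(1-l)/2}\big)
\]
rounds. The total is at most $\tau J^{O(h+1)}(D+\chi\sqrt{\kappa/m})$. Finally, \eqref{depth} gives $h\log J=O(\log J+\sqrt{\log n\log J})$, and $J=O(\Lambda^2)$.
\end{proof}

\begin{remark}\label{rem:exact}
Exact local minimization is only a convenience. The projected subgradient method solves each local subproblem to any accuracy, with a number of queries that is polynomial in the inverse accuracy and independent of $d$. Iteration \eqref{iter} is a finite composition of Lipschitz maps, so sufficiently small errors do not affect Lemma \ref{lem:speed}. In Theorem \ref{th:all}, an error of size $\mu\delta_h$ in a gather moves the child's solution by at most $\delta_h$, which changes only constants. That algorithm then makes $\exp(O(\Lambda^2))$ queries. So Theorems \ref{th:low} and \ref{th:all} apply together once $d$ exceeds a fixed polynomial in $N$.
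\end{remark}

\section{Conclusion}
When the agents hold independent samples from one distribution, they reach the accuracy of a fusion center in $D+\chi\sqrt{\kappa/m}$ rounds, and no black-box algorithm is faster in high dimension, up to subpolynomial factors. Besides the diameter, the network enters only through the growth of balls around its best center. On the standard networks and in the worst case, this count is attained up to logarithms by minimizing the Lyapunov function of Yuan, Ling and Yin with a stepsize set by the commute time.

Two points remain open. On irregular networks our bounds differ by the subpolynomial factor in Theorem \ref{th:all}, and we do not know whether its dependence on $\log d$ is necessary. Also, the lower bound does not cover models in which agents may transmit descriptions of their samples.

\end{document}
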